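# A short proof that excluding $W_4$, $K_5^-$ or $K_{2,q}$ as an induced minor bounds the tree-independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dallard, Milanič, and Štorgel proved that the graphs excluding $W_4$, $K_5^-$, or $K_{2,q}$ as an induced minor have bounded tree-independence number, and that Max Weight Independent Set is solvable in polynomial time in these classes. Their proof relies on potential maximal cliques, SPQR trees, and a classification of the 3-connected $K_5^-$-induced-minor-free graphs.

We give a short proof that needs none of these tools. In all three cases, the tree decomposition is found by repeatedly splitting along a minimum cutset. For $W_4$ and $K_5^-$ we obtain the same structure as the original proof: each bag is a clique together with at most three more vertices. For $K_{2,q}$ the bound on the tree-independence number improves from $2q-2$ to $2q-3$.

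## 1 Introduction

### 1.1 Background

The *tree-independence number* of a graph $G$ is the least $k$ such that $G$ has a tree decomposition in which no bag contains $k+1$ pairwise non-adjacent vertices. It was introduced independently by Yolov [16] and by Dallard, Milanič, and Štorgel [8]. For fixed $k$, such a decomposition allows one to solve Max Weight Independent Set by dynamic programming.

In [9], Dallard, Milanič, and Štorgel determined, for six containment relations, which excluded graphs $H$ force this invariant to be bounded. Nearly all the work concerns three excluded induced minors: the wheel $W_4$ with four spokes, the graph $K_5^-$ obtained from $K_5$ by deleting an edge, and the complete bipartite graph $K_{2,q}$. We are not aware of another proof of these results, and the bound $2q-2$ obtained for $K_{2,q}$ is the one used in recent work [1]. The algorithmic result does not extend to all planar graphs $H$ unless $\mathsf P=\mathsf{NP}$, as shown by Bonnet and Chang [4].

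### 1.2 Our results

We give a new proof of the main theorem of [9].

**Theorem 1.1.** *Let $H$ be $W_4$, $K_5^-$, or $K_{2,q}$ for a fixed $q\ge 1$. Then Max Weight Independent Set has a polynomial-time algorithm on $H$-induced-minor-free graphs.*

As in [9], it follows from a structural statement.

**Theorem 1.2.** *Given an $n$-vertex $H$-induced-minor-free graph, one can compute in polynomial time a tree decomposition with $O(n)$ nodes such that:*

*(a) if $H=K_{2,q}$ with $q\ge 2$, then every bag has independence number at most $2q-3$;*

*(b) if $H\in\{W_4,K_5^-\}$, then every bag becomes a clique after deleting at most three vertices, and so has independence number at most $4$.*

Part (a) improves the bound of [9] by one for $q\ge4$, and covers the cases $q=2$ and $q=3$ without separate arguments. We also match or improve the running times given in [9] for Max Weight Independent Set (Remarks 3.2 and 4.4), and we derive the six dichotomies (Theorem 7.2). We do not reprove the faster bounds of [9] for computing the decomposition in (b) alone, which are linear for $K_5^-$ and $O(nm)$ for $W_4$.

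### 1.3 Overview of the method

One splitting procedure (Lemma 2.2) replaces the minimal triangulations, block-cutpoint trees, and SPQR trees of [9]. The idea is classical. Restricted to cutsets of size at most two, it is a form of Tutte's decomposition [13]. Without this restriction, it amounts to saturating minimal separators, as in Parra and Scheffler [11]. Two further ideas remove the remaining long arguments.

**First idea: a minimal family of components.** For $K_{2,q}$, any two non-adjacent vertices of a bag have neighbors in a common component outside the bag. Given an independent set in the bag, we keep a minimal family of components serving all its pairs. Some pair is then served by only one component, and this exhibits the required induced minor. Such pairs underlie the active separators of Bouchitté and Todinca [6]. Passing to a minimal family makes their structure theory, and the induction built on it in [9], unnecessary.

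**Second idea: deleting one vertex.** For $K_5^-$, we do not classify the 3-connected graphs in the class. We show only that such a graph is complete or has no $K_4$ minor once any one vertex is deleted. This takes two short extremal arguments.

The treatment of $W_4$ and of the added edges of a torso follows [9], in condensed form. We prove everything needed from that paper.

### 1.4 Organization of the paper

Section 2 contains the definitions and the splitting procedure. Section 3 proves Theorem 1.2(a). Section 4 reduces Theorem 1.2(b) to a property of 3-connected graphs, which is verified for $W_4$ in Section 5 and for $K_5^-$ in Section 6. Section 7 derives the dichotomies, and Section 8 closes with a question.

## 2 Preliminaries

### 2.1 Notation and definitions

Graphs are finite, simple, and nonnull. We identify a component with its vertex set. A vertex set is *connected* if it is nonempty and induces a connected subgraph. Two disjoint sets are *adjacent* if some edge joins them. We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$, and $\alpha$ for the independence number.

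A *cutset* of $G$ is a possibly empty set $S$ such that $G-S$ is disconnected. The minimum size of a cutset is denoted by $\kappa(G)$, with $\kappa(K_n)=n-1$, and $G$ is *3-connected* if $\kappa(G)\ge3$. A set $S$ is a *minimal separator* if at least two components of $G-S$ have neighborhood $S$.

A *model* of $H$ in $G$ assigns pairwise disjoint connected *branch sets* to the vertices of $H$, so that adjacent vertices receive adjacent sets. It is *induced* if non-adjacent vertices receive non-adjacent sets. The graph $H$ is a *minor* (an *induced minor*) of $G$ if it has a model (an induced model) in $G$.

### 2.2 On tree decompositions

A *tree decomposition* of $G$ assigns a *bag* $X_t\subseteq V(G)$ to each node $t$ of a tree, so that each edge lies within some bag and the nodes whose bags contain a given vertex form a nonempty subtree. Every clique lies within some bag. A graph is *chordal* if all its induced cycles are triangles. An $n$-vertex chordal graph has a *clique tree*, a tree decomposition with at most $n$ nodes whose bags are cliques, and one can be computed in linear time [2].

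**Theorem 2.1** ([8]). *Fix $k\ge1$ and $\ell\ge 0$. Suppose that an $n$-vertex weighted graph $G$ is given with an $r$-node tree decomposition and sets $U_t\subseteq X_t$ such that $|U_t|\le\ell$ and $\alpha(G[X_t\setminus U_t])\le k$. Then Max Weight Independent Set can be solved on $G$ in time $O(n^{k+1}r)$.*

This is the usual dynamic program. Root the tree. For each of the $O(n^k)$ independent sets $J\subseteq X_t$, let $c_t(J)$ be the largest weight of an independent set that lies in the bags at or below $t$ and meets $X_t$ exactly in $J$. Then
$$c_t(J)=w(J)+\sum_{s\text{ child of }t}\max\{c_s(J')-w(J'\cap X_t)\},$$
where the maximum is over the independent sets $J'\subseteq X_s$ with $J'\cap X_t=J\cap X_s$.

Theorems 1.2 and 2.1 together imply Theorem 1.1. The case $q=1$ is covered by $q=2$, since $K_{2,1}$ is an induced subgraph of $K_{2,2}$.

### 2.3 Splitting along cutsets

For $X\subseteq V(G)$, the *torso* $G\langle X\rangle$ is the graph on $X$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $X$. Thus it arises from $G[X]$ by making $N(D)$ a clique for every component $D$ of $G-X$. Cutting a path at its vertices in $X$ shows the following.

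> **(1)** For $S\subseteq X$, two vertices of $X\setminus S$ lie in the same component of $G\langle X\rangle-S$ if and only if they lie in the same component of $G-S$.

**Lemma 2.2.** *Given an $n$-vertex graph $G$ and $k\in\{2,\infty\}$, one can compute in polynomial time a family $\mathcal X$ of at most $n$ vertex sets such that:*

*(i) for $X\in\mathcal X$, the torso $G\langle X\rangle$ has no cutset of size at most $k$;*

*(ii) for $X\in\mathcal X$ and each component $D$ of $G-X$, the set $N(D)$ is a minimal separator of $G$ of size at most $k$;*

*(iii) any tree decompositions of the torsos $G\langle X\rangle$, $X\in\mathcal X$, can be joined in polynomial time into a tree decomposition of $G$ with the same bags.*

*If $k=2$, then also $\sum_{X\in\mathcal X}|X|\le 3n$.*

*Proof.* We run the following procedure on sets $X$ satisfying (ii), starting with $X=V(G)$. If $X$ satisfies (i), put it into $\mathcal X$. Otherwise take a minimum cutset $S$ of $G\langle X\rangle$ and a component $C$ of $G\langle X\rangle-S$, and recurse on
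$$X_1=C\cup S\qquad\text{and}\qquad X_2=X\setminus C.$$

Since $S$ is minimum, each of its vertices has a neighbor in every component of $G\langle X\rangle-S$. So every component of $G-S$ that meets $X$ has neighborhood $S$. By (1) there are at least two such components: the one containing $C$ misses $X_2$, and the others miss $X_1$. Hence $S$ is a minimal separator of $G$, and it is a clique in both $G\langle X_1\rangle$ and $G\langle X_2\rangle$.

To see that $X_i$ satisfies (ii), let $D$ be a component of $G-X_i$. If $D$ misses $X$, it is a component of $G-X$. Otherwise $D$ lies in a component of $G-S$ that meets $X\setminus X_i$ and hence misses $X_i$. It then equals that component, and $N(D)=S$.

Every edge of $G\langle X\rangle$ is an edge of $G\langle X_1\rangle$ or $G\langle X_2\rangle$, and $X_1\cap X_2=S$. Tree decompositions of these two torsos each have a bag containing the clique $S$. Linking those two bags gives a tree decomposition of $G\langle X\rangle$, and (iii) follows by induction.

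Finally, the call on $X$ outputs at most $|X|-\kappa(G\langle X\rangle)$ sets. This is clear if $X$ is not split. Otherwise, by (1), every cutset of $G\langle X_i\rangle$ is a cutset of $G\langle X\rangle$, so $\kappa(G\langle X_i\rangle)\ge|S|$. By induction the number of sets is at most
$$(|X_1|-|S|)+(|X_2|-|S|)=|X|-|S|.$$
So there are fewer than $n$ splits. Each takes polynomial time, using maximum flows, and increases the total size of the sets by $|S|\le k$. ∎

## 3 $K_{2,q}$-induced-minor-free graphs

Apply Lemma 2.2 with $k=\infty$. Each torso is then complete, and we use its vertex set as a single bag. By (iii), Theorem 1.2(a) follows from the next lemma.

**Lemma 3.1.** *Let $q\ge2$ and let $G$ be $K_{2,q}$-induced-minor-free. Let $X\subseteq V(G)$ be such that $G\langle X\rangle$ is complete and $N(D)$ is a minimal separator for every component $D$ of $G-X$. Then $\alpha(G[X])\le 2q-3$.*

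*Proof.* Let $I\subseteq X$ be independent. We may assume that $|I|\ge2$. As the torso is complete, any two vertices of $I$ are adjacent to a common component of $G-X$. Let $\mathcal D$ be an inclusion-minimal family of components with this property, and fix $D\in\mathcal D$. By minimality, there are distinct $x,y\in I$ such that $D$ is the only member of $\mathcal D$ adjacent to both.

Two components of $G-N(D)$ with neighborhood $N(D)$, together with the vertices of $I\cap N(D)$, form an induced model of $K_{2,|I\cap N(D)|}$. Thus $|I\cap N(D)|\le q-1$.

Let $A$ consist of $x$ and all members of $\mathcal D\setminus\{D\}$ adjacent to $x$. Define $B$ in the same way from $y$. These sets are connected, and by the choice of $x$ and $y$ they are disjoint and non-adjacent. Both are adjacent to $D$. Both are also adjacent to every $z\in I\setminus N(D)$, since the pairs $\{x,z\}$ and $\{y,z\}$ are served by members of $\mathcal D$ other than $D$.

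Hence $A$ and $B$ on one side, and $D$ and the vertices of $I\setminus N(D)$ on the other, form an induced model of $K_{2,|I\setminus N(D)|+1}$. Thus $|I\setminus N(D)|\le q-2$, and $|I|\le 2q-3$. ∎

**Remark 3.2.** The maximal cliques of any minimal triangulation also satisfy the hypotheses of Lemma 3.1 [5], and a minimal triangulation can be found in time $O(n^3)$ [12]. Using its clique tree, Theorem 2.1 solves Max Weight Independent Set in time $O(n^{2q-1})$. The bounds in [9] are $O(n^{2q})$ in general and $O(n^5)$ for $q=3$.

## 4 Tree-independence number and 3-connected torsos

We now split only along cutsets of size at most two. The edges added to a torso can then be kept or discarded independently of each other.

**Observation 4.1.** *Suppose that every component of $G-X$ has at most two neighbors in $X$. Then every graph $F$ with $G[X]\subseteq F\subseteq G\langle X\rangle$ is an induced minor of $G$.*

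*Proof.* For each $xy\in E(F)\setminus E(G)$, choose a component of $G-X$ with neighborhood $\{x,y\}$ and contract it into $x$. Delete the other components. ∎

We will use the following facts about 3-connected graphs.

**Observation 4.2.** *Let $G$ be 3-connected and let $W\subseteq V(G)$ with $|W|\ge3$.*

*(a) Every component of $G-W$ has at least three neighbors in $W$.*

*(b) If $W$ is partitioned into a pair $\{a,b\}$ and nonempty sets $Y$ and $Z$, then some path from $Y$ to $Z$ has no internal vertex in $W$.*

*(c) $G$ has a $K_4$ minor.*

*Proof.* In (a), a smaller neighborhood would be a cutset. For (b), take a shortest path from $Y$ to $Z$ in $G-\{a,b\}$. For (c), apply (a) to an induced cycle, which cannot be the whole graph. ∎

**Proposition 4.3.** *Let $H\in\{W_4,K_5^-\}$. Suppose that every 3-connected $H$-induced-minor-free graph $T$ is chordal or is such that $T-v$ has no $K_4$ minor for any vertex $v$. Then Theorem 1.2(b) holds for $H$.*

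*Proof.* Let $G$ be $H$-induced-minor-free, and apply Lemma 2.2 with $k=2$. Let $X\in\mathcal X$ and $T=G\langle X\rangle$. By Observation 4.1, $T$ is $H$-induced-minor-free.

If $T$ is chordal, take a clique tree of $T$. Otherwise $T$ has at least four vertices, so it is 3-connected by (i). Pick a vertex $v$ and apply Lemma 2.2 to $T-v$, again with $k=2$. The resulting torsos are minors of $T-v$ by Observation 4.1, so they have no $K_4$ minor. By (i) and Observation 4.2(c), each has at most three vertices. Use their vertex sets as bags and add $v$ to every bag.

In both cases we get a tree decomposition of $T$ with at most $|X|$ nodes, in which each bag is a clique of $T$ or has at most four vertices. Joining these by (iii) gives a tree decomposition of $G$ with at most $3n$ nodes.

From a bag with at most four vertices, we delete all vertices but one. Any larger bag $Y$ is a clique of one of the torsos $T$. Suppose that $G[Y]$ has two disjoint non-edges $e$ and $f$. Then five vertices of $Y$ that include the ends of $e$ and $f$ induce $K_5^-$ in $T-e$ and $W_4$ in $T-\{e,f\}$. By Observation 4.1, both graphs are induced minors of $G$, a contradiction. So either $Y$ is a clique of $G$, or deleting the two ends of any non-edge makes it one. ∎

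**Remark 4.4.** This construction can be run in time $O(n^3)$. The torso $G\langle X_i\rangle$ is obtained from $G\langle X\rangle$ by restricting to $X_i$ and making $S$ a clique. A minimum cutset of size at most two, if there is one, can be found in linear time [10]. So Lemma 2.2 with $k=2$ takes cubic time, and its later applications are to graphs with at most $3n$ vertices in total. Theorem 2.1 with $k=1$ and $\ell=3$ then solves Max Weight Independent Set in time $O(n^3)$, as in [9].

## 5 $W_4$-induced-minor-free graphs

The following lemma and its argument come from [9, Section 5].

**Lemma 5.1.** *Every 3-connected $W_4$-induced-minor-free graph $G$ is chordal.*

*Proof.* Suppose that $C$ is an induced cycle of length at least four. As $G\neq C$, there is a component $D$ of $G-V(C)$. Four neighbors of $D$ on $C$ would give an induced model of $W_4$. So by Observation 4.2(a), $N(D)$ has exactly three vertices $a,b,c$, and we may assume that $a$ and $b$ are non-adjacent.

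Let $Y$ and $Z$ be the components of $C-\{a,b\}$, with $c\in Z$. By Observation 4.2(b), some path from $Y$ to $Z$ has its interior $Q$ outside $C$. Since $D$ has no neighbor in $Y$, the set $Q$ misses $D$. Now $\{a\},Y,\{b\},D$ is an induced model of a 4-cycle, and the connected set $Z\cup Q$ is adjacent to all four of its branch sets. This is an induced model of $W_4$, a contradiction. ∎

With Proposition 4.3, this proves Theorem 1.2(b) for $W_4$.

## 6 $K_5^-$-induced-minor-free graphs

We first pass from induced minors to minors. The use of a smallest model of a complete graph is borrowed from [7, Theorem 4.1], where it bounds the Hadwiger number in terms of the clique number.

**Lemma 6.1.** *Let $G$ be 3-connected and $K_5^-$-induced-minor-free. If $G$ has a $K_5^-$ minor, then $G$ is complete.*

*Proof.* We begin with an observation.

> **(2)** For $t\ge4$, a connected set that is disjoint from a model of $K_t$ and adjacent to three of its branch sets is adjacent to all of them.

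Otherwise this set, those three branch sets, and a branch set not adjacent to it would form an induced model of $K_5^-$.

By (2), a model of $K_5^-$ in $G$ is a model of $K_5$. Choose a model of $K_t$ with $t\ge5$ as large as possible and, subject to this, with as few vertices as possible.

Suppose that a branch set $B$ has more than one vertex. Partition it into connected sets $B'$ and $B''$. By minimality, neither is adjacent to all the other $t-1$ branch sets, so by (2) each is adjacent to at most two of them. Hence $t=5$, two of the other branch sets are adjacent to $B'$ only, and two are adjacent to $B''$ only. Add $B''$ to one of the latter two. Now $B'$ is adjacent to exactly three branch sets of a model of $K_4$, contrary to (2).

Thus the model is a clique $K$. By Observation 4.2(a) and (2), a component of $G-K$ would be adjacent to every vertex of $K$, contrary to the maximality of $t$. So $V(G)=K$. ∎

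The next lemma can also be read off from Wagner's description of the graphs with no $K_5^-$ minor [14]. We prove it directly, by a rerouting step of the kind used in Tutte's theorem on stable bridges (see [15]).

**Lemma 6.2.** *If $G$ is 3-connected and has no $K_5^-$ minor, then $G-v$ has no $K_4$ minor for any vertex $v$.*

*Proof.* Suppose that $G-v$ has a $K_4$ minor. As $K_4$ is cubic, $G-v$ contains a subdivision of $K_4$. So there are pairs $(K,D)$ in which $K$ is a subdivision of $K_4$ in $G$ and $D$ is a component of $G-V(K)$. Call the six paths of $K$ that replace edges of $K_4$ its *segments*. Two segments share at most one vertex.

We claim that for every such pair, $N(D)$ lies on one segment. Otherwise some three vertices of $N(D)$ do not lie on one segment. Assign to each of them a branch vertex of $K$: itself if it is a branch vertex, and an end of its segment otherwise. Any two of the three have at least two candidates between them. All three have at least three candidates, since they do not lie on one segment. So by Hall's theorem the assigned vertices can be chosen distinct. If two of the three are interior to the same segment, give each the end on its own side. We can now contract $K$ onto $K_4$ so that each of the three merges with its assigned vertex. Together with $D$, this gives a $K_5^-$ minor, which proves the claim.

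For a pair $(K,D)$, let $P$ be the shortest subpath of a segment that contains $N(D)$. Choose the pair so that $Z=V(K)\setminus V(P)$ is as small as possible. The ends $a,b$ of $P$ belong to $N(D)$, and the interior $Y$ of $P$ is nonempty since $|N(D)|\ge3$. By Observation 4.2(b), some path from $Y$ to a vertex $c\in Z$ has no internal vertex in $K$. This path misses $D$, because $c\notin N(D)$.

Replace $P$ by a path $R$ from $a$ to $b$ through $D$. This gives a new subdivision $K'$. The component $D'$ of $G-V(K')$ containing $Y$ is adjacent to $a$, $b$, and $c$. By the claim, $N(D')$ lies on one segment of $K'$, necessarily the one containing $R$. So the path $P'$ of the pair $(K',D')$ contains both $R$ and $c$. Hence $V(K')\setminus V(P')\subseteq Z\setminus\{c\}$, contrary to the choice of $(K,D)$. ∎

By Lemmas 6.1 and 6.2, a 3-connected $K_5^-$-induced-minor-free graph is complete, and hence chordal, or has no $K_4$ minor after deleting any vertex. So Proposition 4.3 applies to $K_5^-$. This completes the proofs of Theorems 1.2 and 1.1.

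## 7 The dichotomies

A hereditary class is *$(\mathrm{tw},\omega)$-bounded* if the treewidth of its members is bounded by a function of their clique number. Recall that $H$ is an (induced) topological minor of $G$ if some subdivision of $H$ is an (induced) subgraph of $G$. As in [9], the dichotomies are obtained by combining the preceding results with the following earlier theorem, which was not used above.

**Theorem 7.1** ([7]). *For each relation below, the graphs excluding $H$ form a $(\mathrm{tw},\omega)$-bounded class exactly when $H$ satisfies the stated condition.*

| Relation | Condition on $H$ |
|---|---|
| subgraph | a forest with at most three leaves in each component |
| topological minor | planar, with maximum degree at most three |
| minor | planar |
| induced subgraph | edgeless, or an induced subgraph of $P_3$ |
| induced topological minor | edgeless, or an induced topological minor of $C_4$ or $K_4^-$ |
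| induced minor | edgeless, or an induced minor of $W_4$, $K_5^-$, or some $K_{2,q}$ |

**Theorem 7.2.** *For each of these relations, the graphs excluding $H$ have bounded tree-independence number exactly when $H$ satisfies the condition in Theorem 7.1. In that case, a tree decomposition whose bags have bounded independence number can be computed in polynomial time.*

*Proof.* By Ramsey's theorem, a bag of bounded independence number has size bounded in terms of the clique number. So the conditions are necessary by Theorem 7.1.

Conversely, in the first three rows the clique number is less than $|V(H)|$. The treewidth is therefore bounded by Theorem 7.1, and Bodlaender's algorithm [3] finds a decomposition with bags of bounded size.

In the last three rows, if $H$ is edgeless, then a single bag suffices. Graphs with no induced $P_3$, and graphs with no induced subdivision of $C_4$, are chordal and have clique trees. In a graph with no induced subdivision of $K_4^-$, every block is complete or a cycle [7]. No such block has $K_5^-$ as an induced minor, and since $K_5^-$ is 2-connected, neither does the graph. This case and the rest of the last row follow from Theorem 1.2. ∎

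## 8 Concluding remarks

Theorem 1.2 supplies the decompositions required by the algorithm of [8] for Max Weight Independent Packing. So that problem is also solvable in polynomial time in all three classes, as shown in [9].

The bound $4$ in Theorem 1.2(b) is best possible [9]. For $K_{2,q}$, it was suspected in [9] that the bound $2q-2$ on the independence number of a potential maximal clique is never attained, and Lemma 3.1 with Remark 3.2 confirms this. The lemma is tight for $q=3$, as three pairwise non-adjacent vertices of $C_6$ show. The best lower bound we know for the tree-independence number is $q-1$, given by $K_{q-1,q-1}$. The first question of [9] therefore narrows to the following.

**Question 8.1.** Where between $q-1$ and $2q-3$ does the largest tree-independence number of a $K_{2,q}$-induced-minor-free graph lie?

## References

[1] K. Bešter Štorgel, M. Choi, H. Koerts, and Đ. Vasić. Tree-independence number of $K_{1,d}$-free graph classes. arXiv:2606.20256, 2026.

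[2] J. R. S. Blair and B. Peyton. An introduction to chordal graphs and clique trees. In *Graph Theory and Sparse Matrix Computation*, Springer, 1993.

[3] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.

[4] É. Bonnet and Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285, 2026.

[5] V. Bouchitté and I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. *SIAM J. Comput.* 31, 2001.

[6] V. Bouchitté and I. Todinca. Listing all potential maximal cliques of a graph. *Theoret. Comput. Sci.* 276, 2002.

[7] C. Dallard, M. Milanič, and K. Štorgel. Treewidth versus clique number. I. Graph classes with a forbidden structure. *SIAM J. Discrete Math.* 35, 2021. arXiv:2006.06067.

[8] C. Dallard, M. Milanič, and K. Štorgel. Treewidth versus clique number. II. Tree-independence number. *J. Combin. Theory Ser. B* 164, 2024. arXiv:2111.04543.

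[9] C. Dallard, M. Milanič, and K. Štorgel. Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure. *J. Combin. Theory Ser. B* 167, 2024. arXiv:2206.15092.

[10] J. E. Hopcroft and R. E. Tarjan. Dividing a graph into triconnected components. *SIAM J. Comput.* 2, 1973.

[11] A. Parra and P. Scheffler. Characterizations and algorithmic applications of chordal graph embeddings. *Discrete Appl. Math.* 79, 1997.

[12] D. J. Rose, R. E. Tarjan, and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5, 1976.

[13] W. T. Tutte. *Connectivity in Graphs*. University of Toronto Press, 1966.

[14] K. Wagner. Bemerkungen zu Hadwigers Vermutung. *Math. Ann.* 141, 1960.

[15] P. Wollan. Bridges in highly connected graphs. *SIAM J. Discrete Math.* 24, 2010.

[16] N. Yolov. Minor-matching hypertree width. In *Proceedings of SODA*, 2018.
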